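# The Strong Lefschetz Property and Birational Equivalence for Cohomological Blow Ups of Artinian Gorenstein Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iarrobino, Macias Marques, McDaniel, Seceleanu and Watanabe proved that cohomological blow ups along surjective maps preserve the strong Lefschetz property (SLP) over an infinite field of characteristic zero or larger than the socle degree $d$. We find the exact range: over an infinite field of characteristic $p$, all such blow ups preserve SLP if and only if $p=0$, $p\ge d-1$, or $(p,d)=(2,5)$. A general blow up preserves SLP in every characteristic, and both positive results extend to non-surjective maps. For iterated blow ups no hypothesis is needed. Over any field, every graded Artinian Gorenstein algebra acquires SLP after finitely many blow ups, and any two of the same socle degree have a common iterated blow up with SLP.

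## 1. Introduction

Let $\pi\colon A\to T$ be a surjection of graded Artinian Gorenstein (AG) algebras over a field $\mathbb F$, of socle degrees $d$ and $k\le d-2$. Iarrobino, Macias Marques, McDaniel, Seceleanu and Watanabe [IMMSW] attach to $\pi$ a family of AG algebras $\tilde A$ of socle degree $d$, the *cohomological blow ups* of $A$ with *center* $T$. They prove that if $A$ and $T$ have the strong Lefschetz property (SLP), and $\mathbb F$ is infinite of characteristic $p=0$ or $p>d$, then $\tilde A$ has SLP [IMMSW, Theorem 8.5]. In this paper we examine each hypothesis of that theorem.

Geometry suggests that much more should hold. The center of a blow up of manifolds need not have a surjective restriction map in cohomology. Moreover, blowing up can create projectivity: a Moishezon manifold becomes projective, and so satisfies the hard Lefschetz theorem, after finitely many blow ups along smooth centers [Moi]. We prove algebraic counterparts of both statements.

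Our first result concerns a single blow up. We define $\tilde A$ for every map $\pi$ satisfying the self-intersection formula (Construction 2.2). These include all surjections and all restriction maps of compact complex submanifolds. Suppose that $\mathbb F$ is infinite, that $A$ has SLP, and that $\pi(A_1)$ contains a strong Lefschetz element of $T$. We show that a general blow up has SLP in every characteristic, and that every blow up has SLP when
$$p=0,\qquad\text{or}\qquad p\ge d-1,\qquad\text{or}\qquad (p,d)=(2,5) \tag{1.1}$$
(Theorem 4.5). For every other pair $(p,d)$, and over every field of characteristic $p$, we construct a counterexample with $\pi$ surjective (Theorem 4.7). Thus (1.1) is the exact range of validity of [IMMSW, Theorem 8.5]. These results also answer the questions of [IMMSW, Problem 9.6] on the construction, flat families and SLP.

Our second result assumes nothing about the field, the grading or the Lefschetz behavior of $A$. We show that *every AG algebra acquires SLP after finitely many blow ups along surjective maps*, with centers of socle degree less than $d/2$ (Theorem 4.3).

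Our third result settles [IMMSW, Problem 9.5], which asks for a classification of the algebras connected to $\mathbb F[x]/(x^{d+1})$ by blow ups and blow downs. All AG algebras of socle degree $d$ are so connected. In fact, *over any field, any finitely many AG algebras of the same socle degree have a common iterated blow up with SLP* (Theorem 5.5).

Several ideas come from earlier work. The degeneration in Theorem 4.5 refines that of [IMMSW, Remark 3.8 and Section 8], and failures of SLP for some pairs $(p,d)$ appear in [IMMSW, Example 8.6]. Cavalcanti [Cav, Section 2] showed, for symplectic blow ups with $2k<d$, that a Lefschetz center does not enlarge the kernels of the Lefschetz maps, and that a suitable center shrinks one of them. Lemma 4.2 is an algebraic form of the latter mechanism, one instance of which is [IMMSW, Example 8.7]. Proposition 5.3 is modelled on the flips of McMullen [McM] and Timorin [Tim]; see Ayzenberg and Masuda [AM] for flips of multi-fan algebras. Theorem 5.5 is analogous to the factorization theorems of [AKMW] and [AP], but it neither uses nor implies them.

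Section 2 constructs the blow ups, and Section 3 shows that blow ups of a fixed algebra commute. Section 4 treats the Lefschetz property and Section 5 birational equivalence. Section 6 contains examples and open problems.

## 2. AG Algebras, Gysin Maps, and Blow Ups

An AG algebra is a finite-dimensional commutative graded Gorenstein $\mathbb F$-algebra $A=\bigoplus_{i=0}^dA_i$ with $A_0=\mathbb F$. It need not be standard graded. It comes with an *orientation* $\int_A\colon A_d\xrightarrow{\sim}\mathbb F$, which we extend by zero to the other degrees. The pairing $\int_Aaa'$ is perfect.

Let $\pi\colon A\to T$ be a graded map of AG algebras of socle degrees $d$ and $k$, with $n=d-k\ge2$. The *Gysin map* $\pi_*\colon T_j\to A_{j+n}$ is defined by
$$\int_A\pi_*(u)\,a=\int_Tu\,\pi(a)\qquad(a\in A).$$
It satisfies the projection formula $\pi_*(\pi(a)u)=a\,\pi_*(u)$. The *Thom class* of $\pi$ is $\tau=\pi_*(1)$.

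**Definition 2.1.** The map $\pi$ is *admissible* if $\pi(\pi_*u)=\pi(\tau)u$ for all $u\in T$.

Surjections are admissible by the projection formula. So is every map with $n>k$, since both sides then vanish. For a compact complex submanifold, the identity is the self-intersection formula.

**Construction 2.2.** Let $\pi$ be admissible. Fix $t=(t_1,\dots,t_{n-1})\in T_1\times\dots\times T_{n-1}$ and $\lambda\in\mathbb F$. Let $\xi$ be a variable of degree one, and put
$$f=\xi^n+t_1\xi^{n-1}+\dots+t_{n-1}\xi+\lambda\pi(\tau),\qquad C=\{(a,g)\in A\times T[\xi]: g(0)=\pi(a)\}.$$
For $h\in T[\xi]$ set $\iota(h)=(\lambda\pi_*h(0),\,hf)$. Admissibility gives $\iota(h)\in C$, and the projection formula gives $(a,g)\iota(h)=\iota(gh)$. So the image $I$ of $\iota$ is a graded ideal of $C$. Define
$$\tilde A=\tilde A(t,\lambda)=C/I.$$
For $\lambda\ne0$ we call $\tilde A$ the *blow up of $A$ along $\pi$ with parameters $(t,\lambda)$*. We write $a$ for $(a,\pi(a))$, and $u\xi^j$ for $(0,u\xi^j)$ when $j\geq 1$.

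**Proposition 2.3.**

1. We have $\tilde A=A\oplus J$, where $A$ is a subalgebra and $J=T\xi\oplus\dots\oplus T\xi^{n-1}$. The structure constants on this fixed vector space are polynomials in $(t,\lambda)$, so the algebras form a flat family.
2. Put $\int_{\tilde A}(a+w)=\int_Aa$ for $a\in A$, $w\in J$. For $(a,g)\in C_d$,
$$\int_{\tilde A}(a,g)=\int_Aa-\lambda\int_T\frac{g(1)}{f(1)}. \tag{2.1}$$
3. If $\lambda\ne0$, then $\tilde A$ is an AG algebra of socle degree $d$.
4. If $\pi$ is surjective with kernel $K$, and $f_A\in A[\xi]$ is a homogeneous monic lift of $f$ with constant term $\lambda\tau$, then $\tilde A=A[\xi]/(\xi K,f_A)$. For $\lambda\neq0$ this is the blow up of [IMMSW, Definition 3.10].

*Proof.* (1) Division by the monic polynomial $f$ shows that each class has a unique representative $(a,g)$ with $\deg_\xi g<n$. The quotient and remainder depend polynomially on the coefficients of $f$.

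(2) The element $f(1)\in T$ is a unit. Since $J_d=0$, we have $C_d=A_d\oplus I_d$. The two sides of (2.1) agree on $A_d$. If $h$ is homogeneous of degree $k$, the right side takes the value $\lambda\int_Th(0)-\lambda\int_Th(1)=0$ on $\iota(h)$.

(3) Since $AJ\subseteq J$, the summands $A$ and $J$ are orthogonal. By (2.1), elements $u\xi^j$ and $u'\xi^{j'}$ of complementary degrees pair to $0$ if $j+j'<n$, and to $-\lambda\int_Tuu'$ if $j+j'=n$. The pairing on $J$ is therefore block triangular with perfect diagonal blocks.

(4) The map $A[\xi]\to C$, $g\mapsto(g(0),\pi g)$, is onto with kernel $(\xi K)$. It sends $hf_A$ to $\iota(\pi h)$. ∎

**Remark 2.4.** The multiplication in $\tilde A$ is modelled on the product rules for the cohomology of a blown up manifold, in particular
$$u\xi^j\cdot u'\xi^{n-j}=-\lambda\pi_*(uu')-\sum_{r=1}^{n-1} t_ruu'\xi^{n-r}.$$
For $\lambda\neq0$ these rules force admissibility. Indeed, associativity requires $(u\xi^{n-1}\cdot\xi)\cdot\xi=(\xi^{n-1}\cdot\xi)\cdot u\xi$, and the two sides differ by $\lambda(\pi\pi_*u-\pi(\tau)u)\xi$.

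## 3. Iterated Blow Ups

An *iterated blow up* of $A$ is an oriented algebra obtained from $A$ by a finite, possibly empty, sequence of blow ups **along surjective maps**. The following description makes iteration easy.

Let $R$ be a finitely generated connected graded $\mathbb F$-algebra, and let $\varphi$ be a nonzero functional on $R_d$, extended by zero. Then
$$R^\varphi=R/\{r:\varphi(rR)=0\}$$
is an AG algebra oriented by $\varphi$. It is the only AG quotient of $R$ whose orientation pulls back to $\varphi$. For a homogeneous monic $f\in R[\xi]$ of degree $n\ge1$, put
$$R_f=R[\xi]/(f)=R\oplus R\xi\oplus\dots\oplus R\xi^{n-1},\qquad \varphi_f\Big(\sum_{j<n}r_j\xi^j\Big)=\varphi(r_0).$$

**Lemma 3.1.** Let $A=R^\varphi$, and let $\tau\in A$ be the image of $f(0)$. If $n\ge2$ and $\tau\ne0$, then $(R_f)^{\varphi_f}$ is a blow up of $A$ along $A\to A/(0:\tau)$. Otherwise it is isomorphic to $A$. Every blow up of $A$ along a surjection arises in this way.

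*Proof.* In the first case, orient $A/(0:\tau)$ so that $\tau$ is the Thom class. Take $\lambda=1$, and take for $t$ the images of the middle coefficients of $f$. By Proposition 2.3, $R_f$ surjects onto $\tilde A$, and $\int_{\tilde A}$ pulls back to $\varphi_f$. In the other cases, the map $R_f\to A$ given by $\xi\mapsto-\tau$ does the same for $A$. For the last assertion, take a lift of the polynomial $f_A$ in Proposition 2.3(4). ∎

We call the passage from $A$ to $(R_f)^{\varphi_f}$ *blowing up by $f$*. When it is nontrivial, the center has socle degree $d-n$.

**Proposition 3.2.** Let $A'$ be obtained from $A$ by blowing up successively by $f_1,\dots,f_r$, where $f_j\in A[\xi_1,\dots,\xi_j]$ is monic in $\xi_j$. Let $A''$ be obtained likewise from $g_1,\dots,g_s$, in other variables. Then blowing up $A'$ by the $g_j$ and blowing up $A''$ by the $f_j$ give the same oriented algebra.

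*Proof.* The ring $P'=A[\xi_1,\dots,\xi_r]/(f_1,\dots,f_r)$ is a free $A$-module on the monomials $\prod\xi_j^{e_j}$ with $e_j<\deg f_j$. By Lemma 3.1 and induction, $A'=(P')^{\varphi'}$, where $\varphi'$ is $\int_A$ applied to the coefficient of $1$. Define $P''$ similarly. Both algebras in the statement are $(P'\otimes_AP'')^\varphi$, where $\varphi$ is again $\int_A$ of the coefficient of $1$. ∎

Consequently, having a common iterated blow up is an equivalence relation. It coincides with *birational equivalence* in the sense of [IMMSW, Section 9], the relation generated by blow ups and blow downs.

## 4. The Lefschetz Property

**Definition 4.1.** For $\ell\in A_1$ and $0\le i<d/2$, let $\nu_i(A,\ell)$ be the dimension of the kernel of $\ell^{d-2i}\colon A_i\to A_{d-i}$. Equivalently, it is the nullity of the *Lefschetz form* $q(a,a')=\int_A\ell^{d-2i}aa'$ on $A_i$. We call $\ell$ a *strong Lefschetz element* if all $\nu_i(A,\ell)$ vanish, and we say that $A$ has SLP if such an element exists.

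Since the Hilbert function of $A$ is symmetric, this is equivalent to all maps $\ell^j\colon A_i\to A_{i+j}$ having maximal rank.

### 4.1. Creating the Lefschetz property

Every linear form on a blow up $\tilde A$ can be written $L=\ell+z\xi$ with $\ell\in A_1$ and $z\in\mathbb F$. For $v=a+w\in A_i\oplus J_i$, put $\bar v=\pi(a)+w(1)\in T$. By (2.1), the Lefschetz form of $L$ on $\tilde A_i$ is
$$\tilde q(v,v')=q(a,a')-\lambda\int_T\sigma\,\bar v\,\bar v',\qquad\text{where }\ \sigma=\frac{(z+\pi(\ell))^{d-2i}}{f(1)}. \tag{4.1}$$
If $z\neq0$, then $\sigma$ is a unit, and the form $\int_T\sigma uu'$ on $T$ is nondegenerate.

**Lemma 4.2.** Suppose that $k\le i<d/2$.

1. If $k<i$, then $\nu_i(\tilde A,L)\ge\nu_i(A,\ell)$, with equality when $z\ne0$.
2. If $k=i$ and $z\ne0$, then $\tilde q$ is nondegenerate on $J_i$ if and only if $\rho=\int_T\sigma^{-1}$ is nonzero. In that case $\nu_i(\tilde A,L)$ is the nullity of the form
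$$q(a,a')-\lambda\rho^{-1}\phi(a)\phi(a')$$
on $A_i$, where $\phi(a)=\int_T\pi(a)$.

*Proof.* Since $n=d-k>i$, the map $w\mapsto w(1)$ identifies $J_i$ with $T_{<i}=\bigoplus_{j<i}T_j$.

If $k<i$, then $T_{<i}=T$ and $\pi(A_i)=0$. So $\tilde q$ is the orthogonal sum of $q$ and the form $-\lambda\int_T\sigma uu'$ on $T$. This proves (1).

If $k=i$, then $T_{<i}$ is the hyperplane $\ker\int_T$. Its orthogonal complement for $\int_T\sigma uu'$ is spanned by $\sigma^{-1}$. The restriction to $T_{<i}$ is therefore nondegenerate exactly when $\rho\neq0$. In that case write $\bar v=\rho^{-1}\phi(a)\sigma^{-1}+u$ with $u\in T_{<i}$. In the coordinates $(a,u)$, formula (4.1) becomes
$$q(a,a')-\lambda\rho^{-1}\phi(a)\phi(a')-\lambda\int_T\sigma uu',$$
which proves (2). ∎

**Theorem 4.3.** Let $\mathbb F$ be any field. Every AG algebra $A$ of socle degree $d\ge2$ has an iterated blow up with SLP whose centers have socle degree less than $d/2$. If $m<d/2$ and some $\ell\in A_1$ has $\nu_j(A,\ell)=0$ for all $j>m$, the centers can be taken of socle degree at most $m$.

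*Proof.* Start from any $\ell\in A_1$, or from the given one. If $\ell$ is not a strong Lefschetz element, let $i$ be the largest index with $\nu_i(A,\ell)>0$. Choose $a_0\ne0$ in the radical of $q$ on $A_i$, and $\tau\in A_{d-i}$ with $\int_A\tau a_0\ne0$. Put $T=A/(0:\tau)$, oriented so that $\tau$ is the Thom class. Then $T$ has socle degree $i$, and $\phi(a_0)\ne0$.

Take $\lambda=z=1$. We choose $t$ so that $\rho\ne0$. For $i=0$ this is automatic. For $i\ge1$, note that $n=d-i>i$, so $f(1)$ can be any element of $T$ with degree zero component $1$. Take
$$f(1)=(1+\pi(\ell))^{d-2i}(1+\omega),\qquad\text{where }\omega\in T_i,\quad\textstyle\int_T\omega=1.$$
Then $\sigma^{-1}=1+\omega$ and $\rho=1$.

Suppose that $a$ lies in the radical of $q-\rho^{-1}\phi\otimes\phi$. Pairing with $a_0$ gives $\phi(a)=0$. Hence this radical is $\operatorname{rad}(q)\cap\ker\phi$, a hyperplane in $\operatorname{rad}(q)$. Lemma 4.2 now gives
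$$\nu_i(\tilde A,\ell+\xi)=\nu_i(A,\ell)-1,\qquad \nu_j(\tilde A,\ell+\xi)=0\quad(j>i).$$
The nullities in degrees below $i$ may grow. But the vector $(\nu_{\lfloor (d-1)/2\rfloor},\dots,\nu_0)$ has decreased lexicographically, so it reaches zero after finitely many steps. The index $i$ never increases along the way. ∎

### 4.2. Preserving the Lefschetz property

We need a lemma in two variables. The first case of its second part is well known (see [Cook]), and we include the usual $\mathfrak{sl}_2$ argument.

**Lemma 4.4.** Let $m,b\ge0$. Let $g\in\mathbb F[x,\xi]$ be a form of degree $b+1$, monic in $\xi$, and put $E=\mathbb F[x,\xi]/(x^{m+1},g)$. Then $\eta=x+\xi$ is a strong Lefschetz element of $E$ in each of the following cases.

1. $\mathbb F$ is infinite and $g$ is general.
2. $g=\xi^{b+1}$, and either $p=0$, or $p>m+b$, or $(p,m+b)=(2,3)$.

*Proof.* The algebra $E$ is a complete intersection of socle degree $m+b$. Fix $i<(m+b)/2$ and put $N=m+b-2i$.

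(1) We need the ideal $(x^{m+1},\eta^N,g)$ to contain all forms of degree $m+b-i$. This is an open condition on the space of all forms $g$ of degree $b+1$. The nonzero multiples of monic forms are dense in that space, so it suffices to exhibit one $g$, monic or not.

A monomial $x^u\eta^v$ of degree $m+b-i$ outside $(x^{m+1},\eta^N)$ has $u\ge i+1$ and $v\ge b-i$. It is therefore divisible by $g=x^{j+1}\eta^{b-j}$, where $j=\min(i,b)$.

(2) Suppose first that $p=0$ or $p>m+b$. Define a linear operator on $E$ by
$$\partial(x^u\xi^v)=u(m+1-u)x^{u-1}\xi^v+v(b+1-v)x^u\xi^{v-1}.$$
Then $\partial\eta-\eta\partial$ acts on $E_j$ as $m+b-2j$. Hence, for $w\in E_i$,
$$\partial\eta^rw=\eta^r\partial w+r(N-r+1)\eta^{r-1}w.$$
Suppose that $\eta^Nw=0$. Taking $r=N+1$ gives $\eta^{N+1}\partial w=0$, so $\partial w=0$ by induction on $i$. Taking $r=N,\dots,1$ then gives $w=0$, because $r(N-r+1)\neq0$ in $\mathbb F$.

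Now let $p=2$ and $m+b=3$. The case $mb=0$ is trivial, and by symmetry we may take $(m,b)=(1,2)$. Then $\eta^3=x\xi^2\ne0$, and $\eta x=x\xi$ and $\eta\xi=x\xi+\xi^2$ are independent. ∎

**Theorem 4.5.** Let $\mathbb F$ be infinite, let $\pi\colon A\to T$ be admissible, and fix $\lambda\ne0$. Let $\ell\in A_1$ be such that $\pi(\ell)$ is a strong Lefschetz element of $T$. Call $t$ *good* if, for all but finitely many $z\in\mathbb F$,
$$\nu_i(\tilde A(t,\lambda),\ell+z\xi)\le\nu_i(A,\ell)\qquad\text{for all }i.$$

1. In every characteristic, all $t$ in a nonempty Zariski open set are good.
2. If (1.1) holds, every $t$ is good.

In particular, suppose that $A$ has SLP and that $\pi(A_1)$ contains a strong Lefschetz element of $T$. Then a general blow up along $\pi$ has SLP, and under (1.1) every blow up along $\pi$ has SLP. For surjective $\pi$, these hypotheses say just that $A$ and $T$ have SLP.

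*Proof.* Let $U$ be the set of pairs $(t,\mu)$, with $\mu=0$ allowed, such that $\nu_i(\tilde A(t,\mu),\ell+\xi)\le\nu_i(A,\ell)$ for all $i$. Here $\nu_i$ is the dimension of the kernel, as in Definition 4.1. The set $U$ is open by Proposition 2.3(1).

Put $z\cdot t=(zt_1,\dots,z^{n-1}t_{n-1})$. For $z\ne0$, the substitution $\xi\mapsto z\xi$ induces an isomorphism
$$\tilde A(z\cdot t,z^n\lambda)\to\tilde A(t,\lambda)$$
taking $\ell+\xi$ to $\ell+z\xi$. So $t$ is good as soon as the curve $z\mapsto(z\cdot t,z^n\lambda)$ meets $U$.

We find points of $U$ with $\mu=0$. Let $g(x,\xi)$ be a form of degree $n-1$, monic in $\xi$, and define $t^0$ by
$$g(\pi(\ell),\xi)=\xi^{n-1}+t^0_1\xi^{n-2}+\dots+t^0_{n-1}.$$
In $\tilde A(t^0,0)$ the subspace $J$ is an ideal with quotient $A$. As a module, $J$ is $T[\xi]/(g(\pi(\ell),\xi))$ shifted up by one degree.

Let $x$ act on $T$ as $\pi(\ell)$. By the Lefschetz decomposition, $T$ is a direct sum of modules $\mathbb F[x]/(x^{m+1})$ centered at degree $k/2$, with $m\le k$ and $m\equiv k \pmod 2$. Thus $J$ is a direct sum of modules $E$ as in Lemma 4.4, centered at degree $d/2$, with
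$$b=n-2,\qquad m+b\le d-2,\qquad m+b\equiv d\pmod2.$$
If $x+\xi$ is a strong Lefschetz element of each of them, then $(\ell+\xi)^{d-2i}\colon J_i\to J_{d-i}$ is bijective for all $i$. The snake lemma then gives $(t^0,0)\in U$.

Under (1.1), Lemma 4.4(2) allows $g=\xi^{n-1}$, so $(0,0)\in U$. Every one of our curves passes through this point, which proves (2).

In any characteristic, Lemma 4.4(1) gives some $(t^0,0)\in U$. Then $(t^0,z^n\lambda)\in U$ for some $z\neq0$. For this $z$, the set $\{t:(z\cdot t,z^n\lambda)\in U\}$ is open and nonempty, which proves (1).

For the last assertions, the two Lefschetz conditions on $\ell$ define nonempty open subsets of $A_1$. These meet because $\mathbb F$ is infinite. ∎

### 4.3. The remaining characteristics

**Lemma 4.6.** If $p$ is a prime with $p\le d-2$ and $(p,d)\ne(2,5)$, then $p$ divides $\binom{d-1-i}{i}$ for some $1\le i<d/2$.

*Proof.* In each case we apply Lucas' theorem. If $p\nmid d-1$, let $i$ be the remainder of $d-1$ modulo $p$. If $p\mid d-1$ and $p$ is odd, then $d-1\ge2p$, and we take $i=p-1$. There remains $p=2$ with $d\ge7$ odd. Take $i=2$ if $d\equiv3\pmod 4$, and $i=3$ if $d\equiv1\pmod4$. ∎

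**Theorem 4.7.** Let $\mathbb F$ be any field of characteristic $p$, and suppose that (1.1) fails. Then there is a surjection $A\to T$ of standard graded AG algebras with SLP, with $A$ of socle degree $d$, along which some blow up does not have SLP.

*Proof.* Take $i$ from Lemma 4.6 and put $n=d-i>i$. Let
$$B=\frac{\mathbb F[x,y]}{(x^{i+1},y^{n+1})},\qquad T=B/(0:y^n)=\frac{\mathbb F[x]}{(x^{i+1})},$$
oriented by $x^iy^n$ and $x^i$. Blowing up $B$ by $\xi^n-y^n$ gives
$$\tilde B=\frac{\mathbb F[x,y,\xi]}{(x^{i+1},\ y\xi,\ \xi^n-y^n)},$$
for which $f=\xi^n$.

We claim that $\nu_i(\tilde B,L)>0$ for every $L=\alpha x+\gamma y+z\xi$. Write $\tilde B_i=\mathbb Fx^i\oplus J_i\oplus J_i'$, where $J_i$ is spanned by the $x^u\xi^{i-u}$ and $J'_i$ by the $x^uy^{i-u}$, with $u<i$. In (4.1) we have $\sigma=(z+\alpha x)^{d-2i}$. If $z\ne0$, then
$$\int_T\sigma^{-1}=(-1)^i\binom{d-1-i}{i}\alpha^iz^{i-d}=0,$$
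so $\tilde q$ is degenerate on $J_i$ by Lemma 4.2(2). If $z=0$, note that $d-2i\ge2$, since the binomial coefficient is not $1$. Then $x^{i-1}\xi$ lies in the radical of $\tilde q|_{J_i}$.

By the symmetry between $y$ and $\xi$, the form is also degenerate on $J_i'$. The spaces $J_i$ and $J'_i$ are orthogonal because $y\xi=0$. So the radical of $\tilde q$ on $J_i\oplus J_i'$ has dimension at least two, and it contains a nonzero vector orthogonal to $x^i$. This proves the claim.

The algebra $B$ may itself fail SLP, so we repair it. The monomial basis shows that $\nu_j(B,y)=0$ for $j\ge i$. By Theorem 4.3, $B$ has an iterated blow up $A$ with SLP whose centers have socle degree less than $i$. The class $y^n$ restricts to zero on each of these centers, so it annihilates each new variable. Hence $A/(0:y^n)=T$, which has SLP.

Let $\tilde A$ be the blow up of $A$ by $\xi^n-y^n$. By Proposition 3.2, $\tilde A$ is an iterated blow up of $\tilde B$ with centers of socle degree less than $i$. By the claim and Lemma 4.2(1), every linear form on $\tilde A$ has $\nu_i>0$. ∎

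## 5. Macaulay Dual Generators and Birational Equivalence

Fix $d\ge2$ and any field $\mathbb F$. Let $R$ be a standard graded polynomial ring, enlarged by new variables whenever convenient. It acts by contraction $\circ$ on its dual divided power algebra $Q$; see [IK, Appendix A]. We use lower case letters for variables of $R$ and capitals for the dual variables.

A nonzero $F\in Q_d$ is a functional on $R_d$, and it defines the AG algebra $R/\operatorname{Ann}(F)$. For $L\in Q_1$, the divided power $L^{[j]}$ is evaluation at the point $L$, that is, $g\circ L^{[j]}=g(L)$ for $g\in R_j$.

Write $F\sim F'$ if the two algebras have a common iterated blow up. This is an equivalence relation by Proposition 3.2. By convention we place $0$ in the class of $X^{[d]}$.

**Lemma 5.1.** Let $0\ne F\in Q_d$ not involve $\Xi$. Let $H\in Q_d$ be a combination of monomials whose $\Xi$-exponents are at least $n\ge1$. If $F+H$ is annihilated by a form $f$ of degree $n$ with $f(\Xi)\ne0$, then $F+H\sim F$.

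*Proof.* Scale $f$ to be monic in $\xi$, and let $S$ be the polynomial ring in the other variables. The functional $F+H$ agrees with $F$ on $S$. It vanishes on $(f)$ and on $S\xi^j$ for $0<j<n$. So it is the functional $\varphi_f$ of Lemma 3.1, with $\varphi=F$. ∎

For two variables $X$ and $\Xi$, let $V_k$ be the span of the forms $X^{[j]}\Xi^{[d-j]}$ with $j\le k$.

**Lemma 5.2.** Let $F\ne0$ not involve $\Xi$, and suppose that $X^{[k]}\in R\circ F$.

1. If $2k<d$, then $F+H\sim F$ for all $H\in V_k$.
2. If $2k=d$ and $H\in V_k\setminus V_{k-1}$, then for some $c\in\mathbb F$ the form $F+H+c\,\Xi^{[d]}$ is equivalent to $F$ and is annihilated by a form $f$ of degree $k$ with $f(\Xi)=1$.

*Proof.* In (1) we may assume that $H\ne0$. Lowering $k$ if necessary, in both cases we can write
$$H=\sum_{j=0}^kh_jX^{[k-j]}\Xi^{[n+j]},\qquad n=d-k,\quad h_0\ne0.$$
Choose $s\in R_n$ not involving $\xi$ with $s\circ F=X^{[k]}$. Consider
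$$f=\xi^n+\sum_{j=1}^{n-1}c_jx^j\xi^{n-j}-h_0s,$$
and put $c_0=1$ and $c_n=-h_0s(X)$. Then
$$f\circ(F+H)=\sum_{r=1}^k\Big(\sum_{j=0}^rc_jh_{r-j}\Big)X^{[k-r]}\Xi^{[r]}.$$
Since $h_0\ne0$, we can choose $c_1,c_2,\dots$ successively so that the terms with $r\le n-1$ vanish. If $2k<d$, these are all the terms. If $2k=d$, the term $r=k$ remains, and we remove it by changing $h_k$, the coefficient of $\Xi^{[d]}$. Now apply Lemma 5.1. ∎

**Proposition 5.3.** For all $F\in Q_d$, $L\in Q_1$ and $\mu\in\mathbb F$, we have $F\sim F+\mu L^{[d]}$.

*Proof.* We may assume that $\mu\neq0$ and that $L=X$ is a variable. Put $F'=F+\mu X^{[d]}$. It suffices to treat the case where $F$ and $F'$ are nonzero. Indeed, that case gives $\mu X^{[d]}\sim\mu X^{[d]}+Y^{[d]}\sim Y^{[d]}\sim0$.

Let $\Xi$ be a new variable. Then $\Xi'=\Xi+X$ can equally serve as the new variable, and we define $V'_k$ using $X$ and $\Xi'$. Among binary forms of degree $d$, the spaces $V_k$ and $V'_{k'}$ are the kernels of $x^{k+1}$ and $(x-\xi)^{k'+1}$. When $k+k'=d-1$, these two powers generate all of $\mathbb F[x,\xi]_d$. Hence $V_k\cap V'_{k'}=0$, and by counting dimensions $V_k\oplus V'_{k'}$ contains every binary form of degree $d$. So for each $0\le k\le d-1$ we can write
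$$F+H=F'+H',\qquad H\in V_k,\quad H'\in V'_{d-1-k}. \tag{5.1}$$
Put $m=\lfloor d/2\rfloor$.

*Case 1: $X^{[m]}\notin R\circ F$.* Let $k<m$ be maximal with $X^{[k]}\in R\circ F$, and use (5.1). Lemma 5.2(1) gives $F+H\sim F$.

By maximality and duality, there is $g\in\operatorname{Ann}(F)_{k+1}$, not involving $\xi$, with $g(X)=1$. It acts on $H$ as $x^{k+1}$, so it annihilates $F+H=F'+H'$. Also $g(\Xi')=1$, and all $\Xi'$-exponents in $H'$ are at least $k+1$. Lemma 5.1 gives $F'+H'\sim F'$. Thus $F\sim F'$. The case $X^{[m]}\notin R\circ F'$ is symmetric.

*Case 2: $X^{[m]}$ lies in both $R\circ F$ and $R\circ F'$.* Use (5.1) with $k=d-1-m$, so that $H'\in V'_m$. Since $k\le m$ and $2k<d$, Lemma 5.2(1) gives $F+H\sim F$. If $d$ is odd or $H'\in V'_{m-1}$, it also gives $F'+H'\sim F'$, and we are done.

Otherwise, Lemma 5.2(2) provides
$$F''=F'+H'+c\,(\Xi')^{[d]}\sim F',$$
annihilated by a form $f$ of degree $m$ with $f(\Xi')=1$. In particular $(\Xi')^{[m]}\notin R\circ F''$. Case 1, applied to $F''$ and the linear form $\Xi'$, gives $F''\sim F'+H'$. Again $F\sim F'$. ∎

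Over an infinite field the powers $L^{[d]}$ span $Q_d$, so Proposition 5.3 already makes all forms equivalent. Finite fields need one more step.

**Proposition 5.4.** Over any field, all forms in $Q_d$ are equivalent.

*Proof.* Let $M$ be the set of $P\in Q_d$ such that $F\sim F+\mu P$ for all $F$ and $\mu$. It is a subspace, and it contains every $L^{[d]}$. The identity
$$X_1\cdots X_d=\sum_{S\subseteq\{1,\dots,d\}}(-1)^{d-|S|}\Big(\sum_{j\in S}X_j\Big)^{[d]}$$
holds over every field, as one sees by evaluating on monomials. So $M$ contains the squarefree monomials.

We show that $M$ contains every monomial, by descending induction on the number of distinct variables in it. Consider $X^{[m]}G$, where $m\ge2$ and the monomial $G$ does not involve $X$. Given $F$ and $\mu$, take new variables $W_1,\dots,W_m,\Xi$. By induction, $M$ contains $W_1\cdots W_mG$, and it contains $X^{[j]}\Xi^{[m-j]}G$ for $0<j<m$. Put $F_1=F+W_1\cdots W_mG$.

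If $E$ is $F_1$ or $F_1+\mu X^{[m]}G$, then $\xi^m-\mu w_1\cdots w_m$ annihilates $E+\mu\,\Xi^{[m]}G$. So $E\sim E+\mu\,\Xi^{[m]}G$ by Lemma 5.1. By a change of variables, the same holds with $\Xi+X$ in place of $\Xi$. Expanding $(\Xi+X)^{[m]}=\sum_jX^{[j]}\Xi^{[m-j]}$, we obtain
$$\begin{aligned}F\sim F_1&\sim F_1+\mu(\Xi+X)^{[m]}G\\&\sim F_1+\mu X^{[m]}G+\mu\,\Xi^{[m]}G\\&\sim F_1+\mu X^{[m]}G\ \sim\ F+\mu X^{[m]}G.\end{aligned}$$
Hence $M=Q_d$. ∎

**Theorem 5.5.** Over any field, any finitely many AG algebras of the same socle degree $d\ge2$ have a common iterated blow up that is standard graded and has SLP. In particular, every AG algebra of socle degree $d$ is birationally equivalent to $\mathbb F[x]/(x^{d+1})$.

*Proof.* Blowing up by $\xi^n-u$ turns a generator $u$ of degree $n\ge2$ into the power of a linear form, as happens in [IMMSW, Example 5.8]. So each algebra has a standard graded iterated blow up, and this has a dual generator in $Q_d$. By Propositions 5.4 and 3.2, these blow ups have a common iterated blow up. Apply Theorem 4.3 to it. Blow ups along surjections preserve the standard grading by Proposition 2.3(4). ∎

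## 6. Examples and Problems

The first two examples show that the remaining hypotheses on the field and on $\pi(A_1)$ in Theorem 4.5 cannot be omitted.

**Example 6.1.** Let $\mathbb F=\mathbb F_q$, and let $d\ge3$ be divisible by $q-1$. Blowing up $\mathbb F[x]/(x^{d+1})$ with center $\mathbb F$ and $\lambda=1$ gives $\mathbb F[x,\xi]/(x\xi,\ \xi^d+x^d)$. For $L=\alpha x+z\xi$, the condition $\nu_1=0$ forces $\alpha z\ne0$. But then $L^d=(\alpha^d-z^d)x^d=0$, so SLP fails. Taking $q=p\ge5$ and $d=p-1$, this happens even with $p>d$.

**Example 6.2.** Let $\mathbb F$ be infinite, and define
$$\pi\colon A=\frac{\mathbb F[x]}{(x^8)}\longrightarrow T=\frac{\mathbb F[y,w]}{(yw,\ y^3-w^3)},\qquad\pi(x)=y.$$
Both algebras have SLP, and $\pi$ is admissible because $n=4>k=3$. Take $t=0$. In $\tilde A$ we have $x\cdot w\xi=0$ and $\xi^3\cdot w\xi=-\lambda\pi_*(w)=0$. So the nonzero element $w\xi\in\tilde A_2$ is killed by the cube of every linear form, and $\tilde A$ fails SLP.

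The last example shows that the number of blow ups in Theorem 4.3 cannot be bounded in terms of $d$.

**Example 6.3.** Let $d=3$. The Lefschetz form of $\ell+z\xi$ on $\tilde A_1$ restricts to that of $\ell$ on the hyperplane $A_1$. So a blow up lowers the minimum of $\nu_1$ by at most one. Let the dual generator of $A$ be the sum of $r$ copies of Perazzo's cubic $XU^{[2]}+YUV+ZV^{[2]}$ in disjoint variables. Then $A_1$ has dimension $5r$ and contains a subspace of dimension $3r$ whose square is zero. Hence $\nu_1\ge r$ for every $\ell$, and at least $r$ blow ups are needed.

We leave two questions open. The second is a part of [IMMSW, Problem 9.6] that we have not addressed.

**Problem 6.4.** Which real AG algebras have an iterated blow up satisfying the Hodge–Riemann relations?

**Problem 6.5.** Find minimal generators and relations for the algebra of Construction 2.2 when $\pi$ is not surjective.
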